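\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Lz}{\mathfrak{L}_0}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}

\title{A short proof of the duality theorem for extensions of Banach
Lie-Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{AMS Classification:} 46B10, 46T05, 53D17

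\begin{abstract}
Odzijewicz and Ratiu showed that exact sequences of Banach Lie-Poisson
spaces correspond by duality to exact sequences of Banach Lie algebras
with compatible preduals. A short self-contained proof is given. Both
directions come from one lemma on a pair of operators, which needs only
the Hahn-Banach and open mapping theorems. The description of the
extensions carried by a direct sum of Banach spaces is recovered as an
application.
\end{abstract}

\tableofcontents

\section{Introduction}

In finite dimensions, a linear Poisson bracket on a vector space is the
same thing as a Lie bracket on its dual, and many systems of classical
mechanics are Hamiltonian for such brackets (see Marsden and Ratiu
[1994]). Odzijewicz and Ratiu [2003] carried this correspondence over to
Banach spaces, where the Poisson bracket lives on a predual of the Lie
algebra. They then proved that it matches extensions of Banach
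Lie-Poisson spaces with extensions of Banach Lie algebras (Odzijewicz and
Ratiu [2004], Theorem 3.4). Such extensions appear, for instance, in the
work of Goli\'nski and Odzijewicz [2010] on the restricted Grassmannian.
The purpose of this note is to simplify the proof of that theorem.

Its analytic content is that a short sequence of Banach spaces is exact
precisely when the dual sequence is. The original proof treats the two
implications separately. For the harder one it embeds the preduals in
their biduals and uses two density arguments and two limit arguments, the
last of which is incomplete as written (see Remark \ref{rem: gap}). The
shortest alternative I know in the literature is to quote the duality
principle for complexes of Banach spaces, due to Johnson [1972],
Proposition 1.2, and Matsumoto and Morita [1985], Corollary 2.4 (see also
L\"oh [2008]). That principle is usually derived from the closed range
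theorem. The work then lies in the hard implication of the latter, that
$T$ has closed range whenever $T^\ast$ has norm closed range (Rudin
[1991], Theorems 4.13 and 4.14).

The proof below needs neither the limit arguments nor this implication.
In an exact dual sequence each range is a kernel, and each kernel is the
dual of a quotient space. So the only dual operators to be considered are
\emph{surjective} ones, and for these a one-line estimate suffices. The
outcome is a single equivalence which, written out at the three terms of
the sequence, gives both directions at once. The theorems on induced,
coinduced, and product Poisson structures quoted in the original proof
are not needed either.

The ingredients are classical and only their arrangement is claimed here.
The criterion for a dual operator to be surjective goes back to Banach.
Passing to a quotient is a standard step in the study of closed ranges
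(see Conway [1990], \S VI.1), and Lemma \ref{lemma} can be viewed as the
elementary part of the closed range theorem. Checking the Jacobi identity
on linear functions is a familiar device of finite dimensional Poisson
geometry (see Marsden and Ratiu [1994], Chapter 10).

The dictionary between Poisson and Lie brackets is proved in
\S\ref{sec: spaces} and the theorem in \S\ref{sec: exact}. The
application to extensions given by a cocycle is in \S\ref{sec: ext}.

\section{Lie-Poisson spaces and their dual Lie algebras}
\label{sec: spaces}

Banach spaces are real or complex, and their norms matter only up to
equivalence. In the complex case, smooth means holomorphic. We write
$\langle x,b\rangle$ for the value of $x\in\fb^\ast$ at $b\in\fb$, denote
the Fr\'echet derivative by $D$, and regard $\fb$ as a closed subspace of
$\fb^{\ast\ast}$.

A {\bfi Banach Lie-Poisson space\/} is a Banach space $\fb$ with a Lie
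bracket $\{\cdot,\cdot\}$ on $C^\infty(\fb)$ that obeys the Leibniz rule
and has two further properties:
\begin{itemize}
\item for each $h\in C^\infty(\fb)$ there is a smooth vector field
$X_h:\fb\to\fb$ with $\{f,h\}=X_hf:=\langle Df,X_h\rangle$ for all
$f\in C^\infty(\fb)$;
\item the subspace $\fb^\ast\subset C^\infty(\fb)$ is a Banach Lie
algebra under $\{\cdot,\cdot\}$, that is, the bracket restricts to a
continuous map $\fb^\ast\times\fb^\ast\to\fb^\ast$.
\end{itemize}
A continuous linear map $\phi:\fb_1\to\fb_2$ between such spaces is
{\bfi Poisson\/} if $\{f\circ\phi,g\circ\phi\}=\{f,g\}\circ\phi$ for all
$f,g\in C^\infty(\fb_2)$.

Suppose that $\fb^\ast$ is a Banach Lie algebra. For $x\in\fb^\ast$ and
$b\in\fb$, let $\ad^\ast_xb\in\fb^{\ast\ast}$ be the functional
$y\mapsto\langle[x,y],b\rangle$. Call the predual $\fb$
{\bfi invariant\/} if all these functionals belong to $\fb$.

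The next statement is due to Odzijewicz and Ratiu [2003], \S4. A proof is
included so that the argument depends on nothing from their papers.

\begin{proposition}
\label{dictionary}
{\rm (i)} Restriction to linear functions is a bijection from the
Lie-Poisson brackets on a Banach space $\fb$ onto the Banach Lie algebra
brackets on $\fb^\ast$ for which $\fb$ is invariant. Its inverse is given
by
\begin{equation}
\label{LP}
\{f,g\}(b)=\langle[Df(b),Dg(b)],b\rangle .
\end{equation}
{\rm (ii)} A continuous linear map $\phi$ between Banach Lie-Poisson
spaces is Poisson if and only if $\phi^\ast$ is a Lie algebra
homomorphism.
\end{proposition}

\noindent\textbf{Proof.} (i) A Lie-Poisson bracket satisfies
$\{f,g\}=\langle Df,X_g\rangle=-\langle Dg,X_f\rangle$. Its value at $b$
is therefore unchanged when $f$ and $g$ are replaced, one after the
other, by the linear functions $Df(b)$ and $Dg(b)$. This is \eqref{LP}.
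Moreover, $\ad^\ast_xb=-X_x(b)\in\fb$.

Conversely, let $\fb$ be invariant. Formula \eqref{LP} defines a skew
bilinear operation on $C^\infty(\fb)$ that obeys the Leibniz rule and
extends $[\cdot,\cdot]$. We have $\{f,h\}=X_hf$ with
$X_h(b)=-\ad^\ast_{Dh(b)}b$. This field is smooth because
$(x,b)\mapsto\ad^\ast_xb$ is a bounded bilinear map into $\fb$. Finally,
\[
\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}
=\big(X_hX_g-X_gX_h-X_{\{g,h\}}\big)f .
\]
A commutator of vector fields is a vector field, so the value of this
expression at $b$ depends on $f$ only through $Df(b)$. By cyclic symmetry
the same holds for $g$ and $h$. We may thus take all three functions
linear, and then the expression vanishes by the Jacobi identity in
$\fb^\ast$.

(ii) Put $x=Df(\phi b)$ and $y=Dg(\phi b)$. By \eqref{LP} and the chain
rule,
\[
\{f\circ\phi,g\circ\phi\}(b)-\{f,g\}(\phi b)
=\langle[\phi^\ast x,\phi^\ast y]-\phi^\ast[x,y],b\rangle .
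\]
At each $b$, every pair $x,y$ is obtained by taking $f$ and $g$ linear.
\quad$\blacksquare$

\section{Duality of exact sequences}
\label{sec: exact}

Consider two sequences of Banach spaces and continuous linear maps,
\begin{gather}
\label{P}
0\longrightarrow\fa\stackrel{j}{\longrightarrow}\fb
\stackrel{p}{\longrightarrow}\fc\longrightarrow0,\\
\label{L}
0\longrightarrow\fn\stackrel{\iota}{\longrightarrow}\fg
\stackrel{\pi}{\longrightarrow}\fh\longrightarrow0.
\end{gather}
Exactness means that the image of each arrow equals the kernel of the
next; no splitting is assumed. The following notions, and the name $\Lz$
for the category of Banach Lie algebras having an invariant predual, are
taken from Odzijewicz and Ratiu [2004].

\begin{definition}
We call \eqref{P} an {\bfi exact sequence of Banach Lie-Poisson spaces\/}
if it is exact, its terms are Banach Lie-Poisson spaces, and $j$, $p$ are
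Poisson.
\end{definition}

\begin{definition}
We call \eqref{L} {\bfi exact in\/} $\Lz$, with preduals $\fn_\ast$,
$\fg_\ast$, $\fh_\ast$, if it is exact, its terms are Banach Lie algebras
for which these preduals are invariant, and $\iota$, $\pi$ are
homomorphisms satisfying $\iota^\ast(\fg_\ast)\subset\fn_\ast$ and
$\pi^\ast(\fh_\ast)\subset\fg_\ast$.
\end{definition}

\begin{theorem}[Odzijewicz and Ratiu]
\label{main}
Given \eqref{P}, let \eqref{L} be its dual: $\fn=\fc^\ast$,
$\fg=\fb^\ast$, $\fh=\fa^\ast$, $\iota=p^\ast$, $\pi=j^\ast$. Then
\eqref{P} is an exact sequence of Banach Lie-Poisson spaces if and only
if \eqref{L} is exact in $\Lz$ with preduals $\fc$, $\fb$, $\fa$, the
brackets being related by \eqref{LP}. Every exact sequence in $\Lz$
arises in this way.

If $\fg=\fn\oplus\fh$ as a Banach Lie algebra, with
$\iota(\zeta)=(\zeta,0)$ and $\pi(\zeta,\eta)=\eta$, then one may take
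for $\fb$ the direct sum $\fa\oplus\fc$ of Banach Lie-Poisson spaces,
with $j(a)=(a,0)$ and $p(a,c)=c$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma}
\label{lemma}
Let $S:U\to V$ and $T:V\to W$ be continuous linear maps of Banach spaces
with $TS=0$. Then
\[
\im T^\ast=\ker S^\ast
\quad\Longleftrightarrow\quad
\ker T=\overline{\im S}\ \text{ and }\ \im T\text{ is closed}.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $Q=V/\,\overline{\im S}$ and let $R:Q\to W$
be induced by $T$. The continuous functionals on $Q$ are those on $V$
that vanish on $\im S$. Thus $Q^\ast=\ker S^\ast$, and $R^\ast$ is
$T^\ast$ regarded as a map into this space. The claim is therefore that
$R^\ast$ is onto if and only if $R$ is injective with closed range.

Let $R^\ast$ be onto. By the open mapping theorem there is a constant $K$
such that each $x\in Q^\ast$ with $\|x\|\le1$ equals $R^\ast y$ for some
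$y$ with $\|y\|\le K$. Given $q\in Q$, use the Hahn-Banach theorem to
choose such an $x$ with $\langle x,q\rangle=\|q\|$. Then
\[
\|q\|=\langle y,Rq\rangle\le K\|Rq\| .
\]
So $R$ is injective and, $Q$ being complete, has closed range.

Conversely, let $R$ be injective with closed range. By the open mapping
theorem, $R^{-1}:\im R\to Q$ is continuous. For $x\in Q^\ast$, any
Hahn-Banach extension $y\in W^\ast$ of $x\circ R^{-1}$ satisfies
$R^\ast y=x$. \quad$\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} Since
$\pi\iota=(pj)^\ast$, exactness of either sequence implies $pj=0$, so we
may assume this. Apply Lemma \ref{lemma} to the two arrows that meet at
$\fa$, at $\fb$, and at $\fc$:
\[
\begin{array}{lcll}
\im\pi=\fh&\Longleftrightarrow&\ker j=0
&\text{and $\im j$ is closed},\\[3pt]
\im\iota=\ker\pi&\Longleftrightarrow&\ker p=\overline{\im j}
&\text{and $\im p$ is closed},\\[3pt]
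0=\ker\iota&\Longleftrightarrow&\fc=\overline{\im p}.&
\end{array}
\]
Together, the left hand sides say that \eqref{L} is exact and the right
hand sides say that \eqref{P} is exact.

By Proposition \ref{dictionary}, Lie-Poisson brackets on $\fa,\fb,\fc$
making $j,p$ Poisson correspond to Banach Lie algebra brackets on
$\fh,\fg,\fn$ making these preduals invariant and $\pi,\iota$
homomorphisms. The maps $\iota^\ast=p^{\ast\ast}$ and
$\pi^\ast=j^{\ast\ast}$ extend $p$ and $j$, so they always preserve the
preduals. This proves the equivalence. It applies to every exact sequence
in $\Lz$, because the restrictions $j=\pi^\ast|_{\fh_\ast}$ and
$p=\iota^\ast|_{\fg_\ast}$ have duals $\pi$ and $\iota$.

For the last assertion, identify $\fn\oplus\fh$ with
$(\fa\oplus\fc)^\ast$ by
\begin{equation}
\label{pairing}
\langle(\zeta,\eta),(a,c)\rangle
=\langle\eta,a\rangle+\langle\zeta,c\rangle .
\end{equation}
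The stated maps $j,p$ have duals $\pi,\iota$. The predual is invariant
since $\ad^\ast_{(\zeta,\eta)}(a,c)=(\ad^\ast_\eta a,\ad^\ast_\zeta c)$.
So the first part applies, and \eqref{LP} reads
\[
\{f,g\}(a,c)=\{f(\cdot,c),g(\cdot,c)\}_{\fa}(a)
+\{f(a,\cdot),g(a,\cdot)\}_{\fc}(c).
\]
This is the product Poisson bracket, which defines the direct sum of the
Banach Lie-Poisson spaces $\fa$ and $\fc$. \quad$\blacksquare$

\begin{remark}
\label{rem: gap}
{\rm Surjectivity of $p$ comes from two different rows above: its range
is dense by exactness at $\fn$ and closed by exactness at $\fg$. At the
corresponding point, the arXiv version of Odzijewicz and Ratiu [2004]
(end of the proof of Lemma 3.7) infers that a sequence tending to zero
modulo a closed subspace has a convergent subsequence. This inference is
not valid in general, as the multiples $nv$ of a nonzero vector $v$ in
the subspace show. The present argument has no such step.}
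\end{remark}

\begin{remark}
{\rm As in the original proof, the preduals in the theorem are the ones
for which the conditions defining $\Lz$ hold. This reading is necessary,
because invariance depends on the predual. On $\ell^1$, indexed from $0$,
the Lie bracket $[x,y]=x_0y-y_0x$ has
$\ad^\ast_xb=x_0b-\langle x,b\rangle e_0$, where $e_0=(1,0,0,\dots)$. The
predual $c_0$ is invariant, but the predual
$\{b\in\ell^\infty\mid\lim b_n=b_0\}$ is not.}
\end{remark}

\section{Extensions carried by a direct sum}
\label{sec: ext}

The existence criterion of Odzijewicz and Ratiu [2004], Proposition 4.1
and Theorem 5.1, now follows by essentially their computation. Its
algebraic part is classical; see Alekseevsky, Michor, and Ruppert [2000].

Let $\fa$, $\fc$ be Banach Lie-Poisson spaces with duals $\fh$, $\fn$.
Keep the pairing \eqref{pairing} and the maps $j,p,\iota,\pi$ of the last
part of Theorem \ref{main}. Let $\omega:\fh\times\fh\to\fn$ be
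continuous, bilinear, and skew, and let $\varphi$ be a continuous linear
map from $\fh$ to the bounded derivations of $\fn$. On $\fn\oplus\fh$ put
\begin{equation}
\label{bracket}
[(\zeta,\eta),(\zeta',\eta')]
=\big([\zeta,\zeta']+\varphi(\eta)\zeta'-\varphi(\eta')\zeta
+\omega(\eta,\eta'),\,[\eta,\eta']\big).
\end{equation}

\begin{corollary}
Formulas \eqref{bracket} and \eqref{LP} make \eqref{P}, with
$\fb=\fa\oplus\fc$, an exact sequence of Banach Lie-Poisson spaces if and
only if, for all $\eta,\eta',\eta''\in\fh$ and $\zeta\in\fn$,
\begin{gather}
\label{c1}
[\varphi(\eta),\varphi(\eta')]
=\varphi([\eta,\eta'])+\ad_{\omega(\eta,\eta')},\\
\label{c2}
\sum_{\rm cyclic}\big(\omega([\eta,\eta'],\eta'')
-\varphi(\eta'')\omega(\eta,\eta')\big)=0,\\
\label{c3}
\varphi(\eta)^\ast\fc\subset\fc,\qquad
(\varphi(\cdot)\zeta)^\ast\fc\subset\fa,\qquad
\omega(\eta,\cdot)^\ast\fc\subset\fa .
\end{gather}
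\end{corollary}

\noindent\textbf{Proof.} The sequence \eqref{L} is exact, the operation
\eqref{bracket} is continuous and skew, and $\iota$, $\pi$ preserve
brackets. By Theorem \ref{main}, only the Jacobi identity and the
invariance of $\fa\oplus\fc$ are in question.

The Jacobi identity is trilinear and alternating, so it can be tested on
triples each of whose entries lies in $\fn$ or in $\fh$. With no entry in
$\fh$ it holds because $\fn$ is a Lie algebra, and with one because
$\varphi(\eta)$ is a derivation. With two it is \eqref{c1}, and with
three it is \eqref{c2}.

Pairing \eqref{bracket} with $(a,c)$ gives, in
$\fa^{\ast\ast}\oplus\fc^{\ast\ast}$,
\[
\ad^\ast_{(\zeta,\eta)}(a,c)=(\ad^\ast_\eta a,\ad^\ast_\zeta c)
+\big(\omega(\eta,\cdot)^\ast c-(\varphi(\cdot)\zeta)^\ast c,\,
\varphi(\eta)^\ast c\big).
\]
The first summand lies in $\fa\oplus\fc$. Taking $\zeta=0$ and $\eta=0$
in turn shows that the second always does if and only if \eqref{c3}
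holds. \quad$\blacksquare$

\section*{References}

\begin{description}

\item Alekseevsky, D., Michor, P.W., and Ruppert, W. [2000] Extensions of
Lie algebras, arXiv: math/0005042.

\item Conway, J.B. [1990] \textit{A Course in Functional Analysis},
second edition, Graduate Texts in Mathematics, \textbf{96},
Springer-Verlag.

\item Goli\'nski, T. and Odzijewicz, A. [2010] Hierarchy of Hamilton
equations on Banach Lie-Poisson spaces related to restricted
Grassmannian, \textit{J. Funct. Anal.}, \textbf{258}, 3266--3294.

\item Johnson, B.E. [1972] \textit{Cohomology in Banach Algebras},
Mem. Amer. Math. Soc., \textbf{127}.

\item L\"oh, C. [2008] Isomorphisms in $\ell^1$-homology,
\textit{M\"unster J. Math.}, \textbf{1}; arXiv: math/0612589.

\item Marsden, J.E. and Ratiu, T.S. [1994] \textit{Introduction to
Mechanics and Symmetry}, Texts in Applied Mathematics, \textbf{17},
Springer-Verlag.

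\item Matsumoto, S. and Morita, S. [1985] Bounded cohomology of certain
groups of homeomorphisms, \textit{Proc. Amer. Math. Soc.}, \textbf{94},
539--544.

\item Odzijewicz, A. and Ratiu, T.S. [2003] Banach Lie-Poisson spaces and
reduction, \textit{Comm. Math. Phys.}, \textbf{243}, 1--54.

\item Odzijewicz, A. and Ratiu, T.S. [2004] Extensions of Banach
Lie-Poisson spaces, \textit{J. Funct. Anal.}, \textbf{217}, 103--125.
Statements are cited by their numbers in arXiv: math/0310312.

\item Rudin, W. [1991] \textit{Functional Analysis}, second edition,
McGraw-Hill.

\end{description}

\end{document}
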